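# Iterated weak dominance is NP-complete in anonymous games with two actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt, Fischer and Holzer proved that solvability by iterated weak dominance is NP-complete for anonymous games with three actions. They left open the case of two actions and the associated matrix elimination problem. We prove that both are NP-complete. Hardness holds even if every player receives payoff 1 when the number of players choosing action 1 lies in a personal interval, and 0 otherwise. It holds for stepwise and for simultaneous elimination, and with a gap: it is NP-hard to distinguish solvable $n$-player games from games in which at most $n^\varepsilon$ players can ever lose an action. In contrast, stepwise reachability of a prescribed outcome can be decided in polynomial time.

## 1. Introduction

A game is *anonymous* if all players have the same actions and each player's payoff depends only on her own action and on how many other players choose each action. It is *self-anonymous* if her payoff depends only on how many players, herself included, choose each action. Different players may have different payoff functions. Games are given by explicit tables indexed by these counts.

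An action is *weakly dominated* if some strategy of the same player is never worse and is sometimes strictly better. An *elimination sequence* proceeds in rounds. Each round deletes an arbitrary nonempty set of actions that are weakly dominated at the start of that round. The sequence is *stepwise* if each round deletes one action. Following [2], we study two problems and their stepwise versions.

- **IDS** (solvability): does some elimination sequence leave one action for each player?
- **IDE** (eliminability): does some elimination sequence delete a given action?

### Previous results

For two players with unboundedly many actions, these problems are NP-complete [3, 5]. See [1, 8] for further results in that setting. For anonymous games with a fixed number of actions, the best previous result is the following.

> **Theorem (Brandt, Fischer and Holzer [2, Section 6]).** IDS, IDE and their stepwise versions are NP-complete for self-anonymous games with three actions and two payoff values.

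For two actions, they reformulated the stepwise problems in terms of a matrix. In one move, one may delete either

- a nondecreasing, nonconstant column together with the top row, or
- a nonincreasing, nonconstant column together with the bottom row.

*Matrix elimination* (ME) asks whether an $m\times n$ matrix admits $\min(m-1,n)$ successive moves. *Column eliminability* (CE) asks whether a given column can be deleted.

They solved some special cases in polynomial time, such as the case in which every column can be deleted at the start. They left ME, and with it the two-action case, open. I know of no later progress on this question.

### New results

An *interval game* has $n$ players with actions $0$ and $1$. Each player $p$ has a nonempty integer interval $[L_p,U_p]\subseteq[0,n]$. She receives 1 if the number of players choosing action 1 lies in this interval, and 0 otherwise. Interval games are self-anonymous and have two actions and two payoff values.

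**Theorem 1.** IDS, IDE and their stepwise versions are NP-complete for anonymous games with two actions, and even for interval games. Moreover, for every fixed $0<\varepsilon<1$, it is NP-hard to distinguish the following two cases for an $n$-player interval game.

- **Yes:** some stepwise elimination sequence solves the game.
- **No:** there is a set of at most $n^\varepsilon$ players such that no elimination sequence, stepwise or not, deletes an action of a player outside this set.

In particular, the maximum number of actions that can be deleted is NP-hard to approximate within a factor $n^{1-\varepsilon}$, for every fixed $0<\varepsilon<1$.

**Corollary 2.**

(a) ME and CE are NP-complete, even for $(n+1)\times n$ zero-one matrices in which the ones of each column are consecutive.

(b) For every fixed $k\ge2$, IDS, IDE and their stepwise versions are NP-complete for self-anonymous games with $k$ actions and two payoff values.

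Part (b) contains the theorem of [2] and lowers the number of actions to the least possible value. Our last result shows that, for stepwise elimination, the difficulty lies in choosing the outcome.

**Theorem 3.** Given an anonymous game with two actions and a nonempty subset of the actions of each player, one can decide in polynomial time whether some stepwise elimination sequence leaves exactly these actions.

Two-player constant-sum games behave in the opposite way. There, eliminability is decidable in polynomial time and reachability of a given subgame is NP-complete [1].

We use the description of elimination sequences as lattice paths from [2]. Section 3 proves that a packing problem with two colours is NP-hard. Section 4 simulates this problem by an interval game, with one colour for each direction of the path. Section 5 deduces Theorem 1 and Corollary 2, and Section 6 proves Theorem 3.

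We rely on two external results. The first is Hall's marriage theorem [6]. The second is the NP-completeness of *positive one-in-three 3SAT* ([9]; [4, problem LO4]): given three-element sets of Boolean variables, called clauses, decide whether some assignment makes exactly one variable of each clause true.

## 2. Elimination with two actions

All intervals are intervals of integers, and $[r]=\{1,\dots,r\}$.

With two actions, dominance by mixed and by pure strategies coincide, and the two actions of a player cannot both be dominated. We say that a player *commits to* $a\in\{0,1\}$ when her action $1-a$ is deleted.

The *state* is the pair $(x,y)$, where $x$ players have committed to 1 and $y$ players have committed to 0. Both coordinates are nondecreasing along an elimination sequence. A player commits *at* the state in which her round starts.

For $0\le s\le n-1$, let $g_p(s)$ be the payoff of player $p$ from action 1 minus her payoff from action 0, when exactly $s$ other players choose 1. For an uncommitted player at state $(x,y)$, the possible values of $s$ form the *range* $[x,\,n-1-y]$. This gives the following rule.

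> **Rule.** An uncommitted player $p$ may commit to 1 if and only if $g_p$ takes a positive value and no negative value on the range. She may commit to 0 if and only if $g_p$ takes a negative value and no positive value on the range.

We use three types of interval players.

**Lemma 4.** Suppose $n\ge 2N+1$ and $c,d,x,y\in[0,N]$. At state $(x,y)$, an uncommitted player has exactly the following options.

| Type | Interval | May commit to 1 | May commit to 0 |
|---|---|---|---|
| $Q(c,d)$ | $[c,\,n-d]$ | when $x<c$ and $y\ge d$ | when $x\ge c$ and $y<d$ |
| $E(c)$ | $[c,\,c]$ | never | when $x=c$ |
| $F(d)$ | $[n-d,\,n-d]$ | when $y=d$ | never |

*Proof.* For a player with interval $[L,U]$, the value $g_p(s)$ is $+1$ if $s=L-1$, is $-1$ if $s=U$, and is 0 otherwise. By the hypotheses, $x\le N\le n-1-y$. Hence the range contains

- $c-1$ if and only if $x<c$, and $c$ if and only if $x\le c$;
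- $n-d$ if and only if $y<d$, and $n-d-1$ if and only if $y\le d$.

Now apply the Rule. ∎

## 3. A packing problem with two colours

An instance of **two-colour packing** consists of bins $1,\dots,b$ with positive integer capacities $w_1,\dots,w_b$, and a list of exactly $J=\sum_i w_i$ jobs. Each job is red or blue and has a *window*, which is a nonempty interval of bins. Jobs are listed individually, so the instance has size at least $J$.

A *packing* assigns each job to a bin in its window so that bin $i$ receives exactly $w_i$ jobs, all of the same colour.

For a colour $\gamma$ and an interval $I$ of bins, let $J_\gamma(I)$ be the number of jobs of colour $\gamma$ whose windows lie in $I$. Let $w(I)$ be the total capacity of $I$. Given a colouring of the bins, let $w_\gamma(I)$ be the total capacity of the bins of colour $\gamma$ in $I$.

**Lemma 5.** If some colouring of the bins satisfies $J_\gamma(I)\le w_\gamma(I)$ for both colours $\gamma$ and all intervals $I$, then a packing exists.

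*Proof.* Replace bin $i$ by $w_i$ slots of its colour. Consider any set of jobs of one colour. The union of their windows splits into maximal intervals, and each window lies in one of these. Summing the hypothesis over these intervals gives Hall's condition. So the jobs can be assigned to distinct slots of their own colour within their windows. There are as many jobs as slots, so every slot is filled. ∎

**Proposition 6.** Two-colour packing is NP-hard.

We use one row of bins for each clause. The colours in a row encode a truth assignment, and nested windows force consecutive rows to encode the same assignment.

*Proof.* Take an instance of positive one-in-three 3SAT with $q$ variables and $m\ge1$ clauses. Put $\ell=4q$ and name the variables $4,8,\dots,4q$. The clauses $C_1,\dots,C_m$ are then three-element subsets of $[\ell]$. Define
$$
R=2\ell(\ell+1)+3,\qquad M=2R+1,\qquad W=\ell M+R,\qquad T=\tfrac{\ell}{2}M+\ell(\ell+1)+1 .
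$$

**Bins.** For $\rho\in[m]$ and $v\in[\ell]$, create a bin $(\rho,v)$ of capacity
$$
w(\rho,v)=M+4v+\mathbf 1[v\in C_\rho].
$$
The bins with first coordinate $\rho$ form *row* $\rho$. Each row has total capacity $W$.

For $z\in\{0,1\}^\ell$, the equation $\sum_v w(\rho,v)z_v=T$ is equivalent to
$$
\sum_v z_v=\frac{\ell}{2},\qquad \sum_v v z_v=\frac{\ell(\ell+1)}4,\qquad \sum_{v\in C_\rho}z_v=1. \tag{1}
$$
To see this, first compare quotients and remainders modulo $M$, using $R<M$. Then do the same modulo 4, using $4\mid\ell$ and $|C_\rho|=3$.

Place the rows one after another. Order each odd row by increasing $v$ and each even row by decreasing $v$.

For $1\le\rho<m$ and $j\in[\ell]$, let $I_{\rho,j}$ be the interval consisting of the last $j$ bins of row $\rho$ and the first $j$ bins of row $\rho+1$. Thus
$$
I_{\rho,j}=\{\rho,\rho+1\}\times V_{\rho,j},\qquad
V_{\rho,j}=\begin{cases}[\ell-j+1,\ell]&\text{if $\rho$ is odd},\\ [1,j]&\text{if $\rho$ is even}.\end{cases}
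$$

**Jobs.** There are classes $0,\dots,m$ of jobs. Even classes are red and odd classes are blue.

- Class 0 has $T$ jobs whose window is row 1.
- For $1\le\rho<m$, class $\rho$ has $M$ jobs with window $I_{\rho,j}$ for each $j\in[\ell]$, and $R$ further jobs with window $I_{\rho,\ell}$. It has $W$ jobs in all.
- Class $m$ has $W-T$ jobs whose window is row $m$.

The number of jobs is $mW=O(mq^3)$, which equals the total capacity. The construction takes polynomial time.

**A solution gives a packing.** Extend a one-in-three assignment to $z\in\{0,1\}^\ell$ as follows. If variable $4e$ has value $a$, put
$$
(z_{4e-3},z_{4e-2},z_{4e-1},z_{4e})=(a,\,1-a,\,1-a,\,a).
$$
In each block of four indices this selects two indices, whose sum is half the sum of the block. So (1) holds for every $\rho$.

Give bin $(\rho,v)$ to class $\rho-1$ if $z_v=1$, and to class $\rho$ otherwise. Classes 0 and $m$ receive total capacities $T$ and $W-T$, so their jobs fill their bins.

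A class $\rho$ with $1\le\rho<m$ receives total capacity $(W-T)+T=W$. For each $j$, it receives exactly one of the two end bins of $I_{\rho,j}$. Put the corresponding $M$ jobs in that bin. The $R$ further jobs fill the remaining space.

**A packing gives a solution.** Row $\rho$ can receive jobs only from classes $\rho-1$ and $\rho$, which have different colours. So each of its bins is filled by a single class. Put $z^\rho_v=1$ if bin $(\rho,v)$ is filled by class $\rho-1$, and $z^\rho_v=0$ otherwise.

Row 1 receives $T$ jobs of class 0. If row $\rho<m$ receives $T$ jobs of class $\rho-1$, then it receives $W-T$ jobs of class $\rho$, which leaves $T$ jobs of class $\rho$ for row $\rho+1$. By induction, each $z^\rho$ satisfies (1) for its own clause $C_\rho$.

Fix $\rho<m$ and define
$$
\delta_v=z^{\rho+1}_v-z^\rho_v,\qquad D_j=\sum_{v\in V_{\rho,j}}\delta_v .
$$
Class $\rho$ fills exactly $j+D_j$ bins of $I_{\rho,j}$. At least $jM$ of its jobs must be placed in this interval. Any $j-1$ bins from two rows have total capacity at most $(j-1)M+2R<jM$. Hence $D_j\ge0$ for all $j$.

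By (1), $\sum_v\delta_v=\sum_v v\delta_v=0$. The sum $\sum_jD_j$ equals $\sum_v v\delta_v$ for odd $\rho$ and $\sum_v(\ell+1-v)\delta_v$ for even $\rho$. In both cases it is zero. So every $D_j$ is zero, and therefore every $\delta_v$ is zero.

Thus $z^1=\dots=z^m$. By (1), this vector makes exactly one variable of every clause true. ∎

## 4. From packings to interval games

### 4.1 The construction

Fix an instance of two-colour packing with $b$ bins and $J$ jobs. Put $K=4J+2b$ and $s_1=t_0=0$. For $i\in[b]$, define
$$
t_i=s_i+2w_i,\qquad s_{i+1}=t_i+K+1 .
$$
Let $A=s_{b+1}=2J+b(K+1)$ and $N=2A$. Choose any $n\ge2N+1$.

The game has the following *core players*.

| Created for | Name | Number | Type |
|---|---|---|---|
| each bin $i$ | selectors | $2w_i$ | $Q(t_i,t_i)$ |
| each bin $i$ | horizontal clocks | $K$ | $Q(s_{i+1},t_i)$ |
| each bin $i$ | vertical clocks | $K$ | $Q(s_{i+1},s_{i+1})$ |
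| each bin $i$ | checkpoints | one of each type | $F(t_i)$ and $E(s_{i+1})$ |
| each red job with window $[i,j]$ | red players | 2 | $Q(s_{j+1},s_i)$ |
| each blue job with window $[i,j]$ | blue players | 2 | $Q(s_i,t_j)$ |

Exactly $4J+2b=K$ core players are not clocks. The total number of core players is $K+2bK=N$. The remaining $n-N$ players are *padding players*, all of type $F(A)$.

The selectors will choose the colours of the bins. The clocks keep the two coordinates of the state synchronized. The checkpoints stop a simultaneous round from jumping over the boundary between two bins.

As long as only core players have committed, we have $x+y\le N$, so Lemma 4 applies.

### 4.2 A packing solves the game

**Lemma 7.** If a packing exists, then some stepwise elimination sequence solves the game.

*Proof.* We process the bins in order, committing one player at a time. The processing of bin $i$ starts at state $(s_i,s_i)$. Every job packed in bin $i$ has a window $[i',j']$ with $i'\le i\le j'$, and these jobs have $2w_i$ players in total.

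*Suppose bin $i$ is red.* Commit the players of its jobs to 1. This is allowed because, at each of these steps, $x<t_i<s_{j'+1}$ and $y=s_i\ge s_{i'}$. The state is now $(t_i,s_i)$. Commit the selectors of bin $i$ to 0, which is allowed because $x=t_i$ and $y<t_i$.

*Suppose bin $i$ is blue.* Commit the players of its jobs to 0. This is allowed because $x=s_i\ge s_{i'}$ and $y<t_i\le t_{j'}$. The state is now $(s_i,t_i)$. Commit the selectors of bin $i$ to 1, which is allowed because $x<t_i$ and $y=t_i$.

In both cases we reach $(t_i,t_i)$. Commit the checkpoint $F(t_i)$ and then the $K$ horizontal clocks of bin $i$ to 1. This reaches $(s_{i+1},t_i)$. Commit the checkpoint $E(s_{i+1})$ and then the $K$ vertical clocks of bin $i$ to 0. This reaches $(s_{i+1},s_{i+1})$. Lemma 4 allows each of these steps.

After bin $b$, all core players have committed and the state is $(A,A)$. While $y=A$ and some player is uncommitted, the range contains $n-A-1$ but not $n-A$. By the Rule, the padding players can therefore commit to 1 one after another. ∎

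### 4.3 An elimination sequence gives a packing

A *core sequence* is an elimination sequence in which only core players commit. It need not be stepwise.

**Lemma 8.** Every state $(x,y)$ of a core sequence satisfies, for all $i\in[b+1]$,
$$
x\ge s_i\ \Longrightarrow\ y\ge t_{i-1}, \tag{S1}
$$
$$
y\ge s_i\ \Longrightarrow\ x\ge s_i. \tag{S2}
$$

*Proof.* We use induction along the sequence. Consider a state $(x,y)$ and suppose that all earlier states satisfy (S1) and (S2).

A horizontal clock can commit to 0 only at a state that violates (S1). A vertical clock can commit to 1 only at a state that violates (S2). So far, therefore, horizontal clocks have committed only to 1 and vertical clocks only to 0.

Both claims are trivial for $i=1$. Let $i\ge2$, so that $s_i>(i-1)K$.

Suppose $y<t_{i-1}$. Then no horizontal clock of a bin $h\ge i-1$ has committed. The players committed to 1 are thus among the $(i-2)K$ other horizontal clocks and the $K$ core players that are not clocks. Hence $x\le(i-1)K<s_i$. This proves (S1).

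Suppose $x<s_i$. Then no vertical clock of a bin $h\ge i-1$ has committed. The same count gives $y\le(i-1)K<s_i$. This proves (S2). ∎

**Lemma 9.** If a core sequence reaches a state with $y\ge A$, then a packing exists.

*Proof.* By (S2), this state also has $x\ge A$. There are only $2A$ core players, so all of them have committed.

By Lemmas 4 and 8, horizontal clocks commit to 1 and vertical clocks commit to 0. The actions of red and blue players are also forced.

- A red player $Q(s_{j+1},s_i)$ commits to 1, since $x\ge s_{j+1}$ implies $y\ge t_j\ge s_i$ by (S1).
- A blue player $Q(s_i,t_j)$ commits to 0, since $y\ge t_j\ge s_i$ implies $x\ge s_i$ by (S2).

All selectors of a bin $i$ commit to the same action. Otherwise the sequence would contain a state with $x<t_i\le y$ and a state with $y<t_i\le x$. This is impossible because both coordinates are nondecreasing.

Colour bin $i$ red if its selectors commit to 0, and blue if they commit to 1. We verify the hypothesis of Lemma 5 for an arbitrary interval $I=[i,j]$, using the following observation.

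> $(*)$ Let $\alpha\le\beta$. If the sequence visits a state with $x=\beta$, then at most $\beta-\alpha$ players commit to 1 at states with $\alpha\le x<\beta$. The same holds for $y$ and commitments to 0.

Indeed, the rounds in question are consecutive. The first starts with $x\ge\alpha$, and the last ends with $x\le\beta$.

**The red inequality.** The checkpoint $E(s_{j+1})$ has committed, so the sequence visits a state with $x=s_{j+1}$. The following players commit to 1:

1. the $2J_{\rm red}(I)$ players of red jobs whose windows lie in $I$;
2. the $2w_{\rm blue}(I)$ selectors of blue bins in $I$;
3. the $|I|K$ horizontal clocks of bins in $I$;
4. the $|I|-1$ checkpoints $F(t_h)$ with $i\le h<j$.

By Lemma 4, each of them commits at a state with $y\ge s_i$. By (S2), that state has $x\ge s_i$.

That state also has $x<s_{j+1}$. For groups 1–3 this follows directly from Lemma 4. For group 4 it follows from (S1), because $y=t_h<t_j$.

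By $(*)$,
$$
2J_{\rm red}(I)+2w_{\rm blue}(I)+|I|(K+1)-1\ \le\ s_{j+1}-s_i\ =\ 2w(I)+|I|(K+1).
$$
So $2J_{\rm red}(I)\le2w_{\rm red}(I)+1$. By integrality, $J_{\rm red}(I)\le w_{\rm red}(I)$.

**The blue inequality.** The checkpoint $F(t_j)$ has committed, so the sequence visits a state with $y=t_j$. Let $H=I\setminus\{1\}$. The following players commit to 0:

1. the $2J_{\rm blue}(I)$ players of blue jobs whose windows lie in $I$;
2. the $2w_{\rm red}(I)$ selectors of red bins in $I$;
3. the $|H|K$ vertical clocks of type $Q(s_h,s_h)$ with $h\in H$;
4. the checkpoints $E(s_h)$ with $h\in H\setminus\{j\}$, of which there are at least $|H|-1$.

By Lemma 4, each of them commits at a state with $x\ge s_i$. By (S1), that state has $y\ge t_{i-1}$.

That state also has $y<t_j$. For groups 1–3 this follows directly from Lemma 4. For group 4 we have $x=s_h<s_j$, so (S2) gives $y<s_j<t_j$.

By $(*)$,
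$$
2J_{\rm blue}(I)+2w_{\rm red}(I)+|H|(K+1)-1\ \le\ t_j-t_{i-1}\ =\ 2w(I)+|H|(K+1).
$$
As before, $J_{\rm blue}(I)\le w_{\rm blue}(I)$.

Lemma 5 now gives a packing. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* An elimination sequence has at most $n$ rounds, and each round can be checked using the Rule. So all four problems are in NP.

Given an instance of two-colour packing, build the game of Section 4 with
$$
n=\max\{2N+1,\ N^{\lceil1/\varepsilon\rceil}\}.
$$
For fixed $\varepsilon$ this takes polynomial time, and $N\le n^\varepsilon$.

If a packing exists, the stepwise sequence of Lemma 7 solves the game. It deletes action 0 of every padding player.

Suppose no packing exists. By Lemma 9, every state of every core sequence has $y<A$. By Lemma 4, no padding player has a dominated action at such a state. By induction on the number of rounds, every elimination sequence is therefore a core sequence. So only the $N$ core players can ever lose an action.

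Together with Proposition 6, this proves the gap statement and the hardness of both versions of IDS. Asking about action 0 of a padding player proves the hardness of both versions of IDE. ∎

*Remark.* Solvability is sometimes defined by requiring only that each player's payoff be constant on the remaining subgame [7]. The reduction covers this definition too. If no packing exists, then $x\le N$ and $y<A$ throughout. Both totals $n-A$ and $n-A+1$ then remain possible, so the payoff of a padding player never becomes constant.

*Proof of Corollary 2.* In both parts, an elimination sequence is a certificate that can be checked in polynomial time. Dominance by a mixed strategy is tested by linear programming. It remains to prove hardness.

(a) Given an interval game, form the matrix whose entry in row $s\in[0,n]$ and column $p$ is the payoff of $p$ when $s$ players choose 1. The ones of each column are consecutive.

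At state $(x,y)$, the possible totals correspond to rows $x,\dots,n-y$. By the Rule, $p$ may commit to 1 exactly when her column is nondecreasing and nonconstant on these rows. Doing so removes the top row. Commitments to 0 are symmetric. So sequences of matrix moves are exactly the stepwise elimination sequences, and Theorem 1 applies.

(b) Add $k-2$ new actions to an interval game. If anybody chooses a new action, everybody receives 0. The resulting game is self-anonymous and has polynomial size for fixed $k$.

Every player receives 1 at some profile of original actions. So the new actions can be deleted one by one at the start, and any elimination sequence of the original game can follow.

Conversely, consider a subgame in which every player retains an original action. Suppose that an original action $a$ of some player, with payoff function $u$, is dominated by a strategy that puts weight $\lambda$ on $a$ and weight $\mu$ on $1-a$. Then
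$$
\mu\,u(1-a,\cdot)\ \ge\ (1-\lambda)\,u(a,\cdot)\ \ge\ \mu\,u(a,\cdot).
$$
The first inequality is strict at some profile of the other players, and this profile must consist of original actions. Hence $\mu>0$, and $1-a$ dominates $a$ in the corresponding subgame of the original game. In particular, the two original actions cannot both be dominated.

By induction, every player always retains an original action, and the deletions of original actions form an elimination sequence of the original game. So the answers to all four problems are preserved. ∎

## 6. Reaching a prescribed outcome

Brandt, Fischer and Holzer observed that, once the lattice path is fixed, stepwise elimination becomes two matching problems with interval constraints [2, Section 4]. We show that, once the outcome is fixed, the paths for which both matchings exist are described by a 2-CNF formula.

*Proof of Theorem 3.* Let $P_1$ and $P_0$ be the sets of players who must commit to 1 and to 0, respectively. Put $\alpha=|P_1|$ and $\beta=|P_0|$.

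We seek a monotone lattice path from $(0,0)$ to $(\alpha,\beta)$, together with bijections from $P_1$ to its horizontal steps and from $P_0$ to its vertical steps. Each player must be allowed to make her commitment at the start of her step.

**Encoding the path.** For $i\in[\alpha]$, let the $i$th horizontal step start at $(i-1,f(i))$. Set $f(0)=0$ and $f(\alpha+1)=\beta$.

For $i\in[\alpha]$ and $h\in[\beta]$, let the Boolean variable $\pi_{i,h}$ mean that the $i$th horizontal step precedes the $h$th vertical step. Equivalently, $f(i)<h$. Paths correspond exactly to the assignments that satisfy
$$
\pi_{i,h}\Rightarrow\pi_{i,h+1},\qquad \pi_{i+1,h}\Rightarrow\pi_{i,h}
$$
whenever the indices are in bounds. Every statement $f(i)<h$ or $f(i)>h$ is a literal or a constant. The same is true of the analogous statements about the positions of the vertical steps.

**The matching condition.** Call $p\in P_1$ *early* at a state if $g_p$ takes a negative value on the range. Call her *late* if $g_p$ takes no positive value on the range. She may commit to 1 exactly when she is neither early nor late. Being early is preserved when the coordinates decrease, and being late is preserved when they increase.

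For $0\le i<j\le\alpha+1$ and $h,h'\in[0,\beta]$, let $\nu_{ij}(h,h')$ be the number of players in $P_1$ who are early at $(i-1,h)$ and late at $(j-1,h')$. By convention, everybody is early when $i=0$, and everybody is late when $j=\alpha+1$.

We claim that the required bijection for $P_1$ exists if and only if
$$
\nu_{ij}(f(i),f(j))\le j-i-1\qquad\text{for all }0\le i<j\le\alpha+1. \tag{2}
$$

The condition is necessary, because every counted player must use a horizontal step with index strictly between $i$ and $j$.

For sufficiency, let $i_p\in[0,\alpha]$ be the last index at which $p$ is early on the path. Let $j_p\in[1,\alpha+1]$ be the first index at which she is late. If $j_p\le i_p+1$, then (2) fails for the pair $(i_p,i_p+1)$. So the steps available to $p$ form the nonempty interval $[i_p+1,j_p-1]$.

Condition (2) now says that no interval of steps contains the intervals of more players than it has steps. Hall's theorem gives the bijection, as in Lemma 5. This proves the claim.

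**The clauses.** The function $\nu_{ij}(h,h')$ is nonincreasing in $h$ and nondecreasing in $h'$. Therefore (2) is equivalent to the conjunction of the clauses
$$
f(i)>h\quad\text{or}\quad f(j)<h',
$$
taken over all $i,j,h,h'$ with $\nu_{ij}(h,h')>j-i-1$. Each clause has at most two literals.

Exchanging the roles of the two actions gives the corresponding clauses for $P_0$, in the same variables. We obtain a 2-CNF formula with $O(n^4)$ clauses that is satisfiable exactly when the prescribed subgame is reachable. It can be constructed and tested in polynomial time. ∎

Theorem 3 also gives an algorithm for solvability. Call player $p$ *ambiguous at* $t$ if $g_p(t)=0$ and the nearest nonzero values of $g_p$ to the left and to the right of $t$ both exist and have opposite signs. In a self-anonymous game, this means that $t$ lies on a flat peak or a flat valley of her payoff function. Let $\kappa$ be the maximum, over $t$, of the number of players who are ambiguous at $t$.

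**Corollary 10.** Stepwise IDS for anonymous games with two actions can be decided in time $2^\kappa$ times a polynomial in the input size.

*Proof.* If some $g_p$ is identically zero, the game is not solvable, so assume otherwise. In a stepwise sequence that solves the game, the last round has a range $\{t\}$ of size one. Every earlier range contains $t$.

If $g_p(t)\ne0$, its sign determines the action to which $p$ commits. If $g_p(t)=0$, then by the Rule the nearest nonzero value on at least one side of $t$ has the sign corresponding to her action. So $t$ determines the action of every player who is not ambiguous at $t$.

This leaves at most $n2^\kappa$ candidate outcomes. Test each of them using Theorem 3. ∎

Theorem 3 and Corollary 10 concern stepwise elimination only. We do not determine the complexity of reaching a prescribed outcome when simultaneous rounds are allowed.
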